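\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}

\title[The exact range of the fairy bread sandwich theorem]{Central transversals along flags and the exact range of the fairy bread sandwich theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fairy bread sandwich theorem of Axelrod-Freed and Sober\'on gives a flag of affine subspaces of $\rr^d$ in which each subspace bisects several mass assignments on the next one. We extend it to central transversals between arbitrary pairs of members of the flag, and we determine exactly when such a flag is guaranteed to exist: the numbers of conditions carried by its steps must form a parking function. In particular, we prove the conjecture that their theorem is optimal for every permutation. We also find the exact answer when the largest subspace has to lie in a given Schubert variety, and when the flag is replaced by a sequence of subspaces whose dimensions go both down and up. The last result rests on a new Borsuk--Ulam theorem, with a converse, that contains the one of Chan, Chen, Frick, and Hull for Stiefel manifolds.
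\end{abstract}

\maketitle

\section{Introduction}

A mass partition theorem states that several measures can be divided fairly, all at once, by a cut of a prescribed shape. For each shape one would like to know exactly how many measures can be handled. Existence is usually proved with equivariant topology and impossibility with explicit examples, and the two bounds often fail to meet; see the survey \cite{RS22}. For a single hyperplane they do meet, by the theorem of Steinhaus and Banach \cite{Ste38}.

\begin{theorem}[Ham sandwich theorem]
Any $d$ finite absolutely continuous measures in $\rr^d$ can be bisected by one hyperplane.
\end{theorem}

Small balls at the vertices of a simplex show that $d+1$ measures are too many. Schnider \cite{Sch20} studied a variant in which the measures live on a subspace that we are free to choose. We call an affine subspace of dimension $j$ a \emph{$j$-flat}.

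\begin{definition}
A $j$-dimensional mass assignment $\mu$ in $\rr^d$ gives each $j$-flat $S$ a nonzero finite Borel measure $\mu^S$ concentrated on $S$, so that $S\mapsto \mu^S$ is continuous for the weak topology of measures in $\rr^d$. It is absolutely continuous if each $\mu^S$ has a density in $S$.
\end{definition}

For instance, a fixed measure in $\rr^d$ gives a mass assignment by orthogonal projection onto each flat. We also consider \emph{$j$-dimensional half-space functions}, which are continuous real functions on the space of closed half-spaces of $j$-flats. A hyperplane of a $j$-flat bisects such a function if the function has the same value on its two sides. Axelrod-Freed and Sober\'on proved the following result \cite[Thm.~1.2]{AS21}.

\begin{theorem}[Fairy bread sandwich theorem]\label{thm:fairy}
Let $1\le k\le d$ and let $(m_k,\ldots,m_d)$ be a permutation of $(k,\ldots,d)$. For $j=k,\ldots,d$, take one absolutely continuous mass assignment and $m_j-1$ half-space functions, all of dimension $j$. There is a flag $S_{k-1}\subset\cdots\subset S_d=\rr^d$, with $\dim S_j=j$, in which each $S_{j-1}$ bisects these $m_j$ objects on $S_j$.
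\end{theorem}

Blagojevi\'c and Crabb gave a spherical version with a new proof \cite[Thm.~2.12]{BC23}, and Sadovek and Sober\'on gave a complex analogue \cite{SS24}. Both are again indexed by permutations. Axelrod-Freed and Sober\'on showed that \cref{thm:fairy} is optimal for the identity and that no $m_j$ can exceed $d$. They conjectured that it is optimal for every permutation \cite[Conj.~2.2]{AS21}.

In \cref{thm:fairy}, only consecutive members of the flag interact. We allow conditions between any two members, using the usual extension of bisection to higher codimension.

\begin{definition}
Let $L\subset S$ be flats with $c=\dim S-\dim L\ge 1$. The depth of $L$ for $\mu^S$ is the infimum of $\mu^S(H)/\mu^S(S)$ over the closed half-spaces $H$ of $S$ that contain $L$. We say that $L$ is a central transversal to $\mu^S$ if its depth is at least $1/(c+1)$.
\end{definition}

For $c=1$ this is bisection. If $L$ is a point, it is called a centerpoint, and every finite measure has one by Rado's theorem \cite{Rad46}. The following is our main result. Throughout the paper, $m_{(1)}\le m_{(2)}\le\cdots$ denotes the increasing rearrangement of $m_1,m_2,\ldots$.

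\begin{theorem}\label{thm:main}
Let $(i_1,j_1),\ldots,(i_N,j_N)$ be pairs of integers with $0\le i_\nu<j_\nu\le d$, with repetitions allowed. For $t=1,\ldots,d$, define the load of step $t$ as
\[
m_t=\#\{\nu : i_\nu<t\le j_\nu\}.
\]
The following are equivalent.
\begin{enumerate}
\item[(a)] For all mass assignments $\mu_1,\ldots,\mu_N$ of dimensions $j_1,\ldots,j_N$, there is a flag $S_0\subset\cdots\subset S_d=\rr^d$, with $\dim S_t=t$, in which $S_{i_\nu}$ is a central transversal to $\mu_\nu^{S_{j_\nu}}$ for every $\nu$.
\item[(b)] $m_{(r)}\le r$ for $r=1,\ldots,d$.
\end{enumerate}
If (b) holds, we may replace some of the $\mu_\nu$ with $j_\nu=i_\nu+1$ by half-space functions to be bisected, as long as every step of positive load is still covered by a mass assignment. If (b) fails, there are projections of uniform measures on balls for which no flag makes all $N$ depths positive.
\end{theorem}

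The vectors of positive integers that satisfy (b) are the \emph{parking functions} of Konheim and Weiss \cite{KW66}. The maximal ones are the permutations. Taking $m_j$ copies of the pair $(j-1,j)$, we recover \cref{thm:fairy} and settle the conjecture.

\begin{corollary}\label{cor:conjecture}
Let $m_k,\ldots,m_d$ be positive integers. The conclusion of \cref{thm:fairy} holds for all choices of mass assignments and functions if and only if $(m_k,\ldots,m_d)$ is bounded entrywise by a permutation of $(k,\ldots,d)$. In particular, \cref{thm:fairy} is optimal for every permutation.
\end{corollary}

With $\lambda+1$ copies of $(\lambda,d)$, \cref{thm:main} is the central transversal theorem of Dol'nikov \cite{Dol92} and of \v{Z}ivaljevi\'c and Vre\'cica \cite{ZV90}. Adding the pairs $(i,d)$ for $\lambda<i<d$ gives the flag version of Manta and Sober\'on \cite[Thm.~5.2]{MS24}. In general the pairs may overlap in any way. For example, the pairs $(0,2),(0,2),(1,3)$ in $\rr^3$ have loads $(2,3,1)$. Thus, given a measure in $\rr^3$ and two mass assignments on planes, some plane has a common centerpoint for its two measures and contains a central transversal line to the spatial measure through that point.

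When the number of conditions equals the number of degrees of freedom, the depths are optimal as well.

\begin{theorem}\label{thm:depth}
Suppose that (b) holds in \cref{thm:main}. Let $J$ be the set of all the numbers $i_\nu$ and $j_\nu$, and let $X$ be the manifold of partial flags $(S_j)_{j\in J}$ of flats in $\rr^d$. If $m_1+\cdots+m_d=\dim X$, there are absolutely continuous mass assignments with the following property. In every flag for which all $N$ depths are positive, the depth of $S_{i_\nu}$ for $\mu_\nu^{S_{j_\nu}}$ is at most $1/(j_\nu-i_\nu+1)$ for every $\nu$.
\end{theorem}

This applies whenever the loads form a permutation of $(1,\ldots,d)$. Without a hypothesis of this kind, larger depths can be guaranteed \cite{AC24}, and we do not determine them here.

Axelrod-Freed and Sober\'on also asked which geometric conditions can be imposed on the subspace that carries the measures \cite[Problem~2.4]{AS21}. We answer this for incidence conditions with a fixed flag. Let $e_1,\ldots,e_d$ be the standard basis and $F_r=\spn\{e_q:q\le r\}$. For $\sigma=\{\sigma_1<\cdots<\sigma_k\}\subseteq\{1,\ldots,d\}$, the \emph{Schubert variety} $\Omega_\sigma$ consists of the $k$-dimensional linear subspaces $V$ with
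\[
\dim(V\cap F_{\sigma_r})\ge r\qquad\text{for }r=1,\ldots,k.
\]

\begin{theorem}\label{thm:schubert}
Let $(i_\nu,j_\nu)$ be pairs with $0\le i_\nu<j_\nu\le k$ and loads $m_1,\ldots,m_k$. A flag $S_0\subset\cdots\subset S_k$ as in \cref{thm:main}(a), with $S_k\in\Omega_\sigma$, exists for all mass assignments in $\rr^d$ if and only if
\[
m_{(r)}\le\sigma_r\qquad\text{for }r=1,\ldots,k.
\]
The last two statements of \cref{thm:main} also hold in this setting.
\end{theorem}

For example, $N$ mass assignments of dimension $k$ always have a common $\lambda$-dimensional central transversal on some member of $\Omega_\sigma$ exactly when $N\le\sigma_{\lambda+1}$. For $\sigma=\{1,\ldots,\lambda\}\cup\{d-k+\lambda+1,\ldots,d\}$, the condition on $V$ is that it contains $\lambda$ prescribed directions. This recovers \cite[Thms.~1.3 and 1.5]{AS21}, which strengthened results of Schnider \cite{Sch20}, and shows that they are sharp.

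Finally, the flats do not need to be nested.

\begin{definition}
A gallery is a sequence of flats $T_0,\ldots,T_n$ such that, for each step $t=1,\ldots,n$, one of $T_{t-1},T_t$ is a hyperplane of the other. Step $t$ descends if $T_t\subset T_{t-1}$ and ascends otherwise. A demand is a nonempty set $I=\{a+1,\ldots,b\}$ of consecutive steps that all descend or all ascend. We write $L_I$ for the smaller and $S_I$ for the larger of $T_a,T_b$. Given a list of demands, the load $m_t$ is the number of them that contain $t$.
\end{definition}

The criterion for galleries is a \emph{parking process} in which cars both arrive and leave. There are $d$ spots, numbered $1,\ldots,d$. At the start, the spots in $\sigma$ are free and the others are occupied. For $t=1,\ldots,n$ we do the following.
\begin{itemize}
\item If step $t$ descends, the smallest free spot $p\ge m_t$ becomes occupied.
\item If step $t$ ascends, the largest occupied spot $p\le d-m_t$ becomes free.
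\end{itemize}
The process \emph{succeeds} if the required spot exists at every step.

\begin{theorem}\label{thm:gallery}
Fix the dimensions $\dim T_0,\ldots,\dim T_n$ of a gallery in $\rr^d$, a set $\sigma\subseteq\{1,\ldots,d\}$ of size $\dim T_0$, and demands $I_1,\ldots,I_N$. Assume that every descending step that comes before some ascending step has positive load. The following are equivalent.
\begin{enumerate}
\item[(a)] For all mass assignments $\mu_\nu$ of dimensions $\dim S_{I_\nu}$, there is a gallery with $T_0\in\Omega_\sigma$ in which $L_{I_\nu}$ is a central transversal to $\mu_\nu^{S_{I_\nu}}$ for every $\nu$.
\item[(b)] The parking process succeeds.
\end{enumerate}
If (b) holds, we may replace the mass assignments of some one-step demands by half-space functions, as long as every descending step of positive load is still covered by a mass assignment. If (b) fails, there are projections of uniform measures on balls for which no such gallery makes all $N$ depths positive.
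\end{theorem}

As an illustration, cut a sandwich twice, along hyperplanes $H$ and $H'$ that contain a common $(d-2)$-flat $L$. Let $1\le a,b\le d$. We ask that $H$ bisect $a$ measures, that $H'$ bisect $d-a$ other measures, and that $L$ bisect $b$ mass assignments on $H$ and $d-b$ on $H'$. The gallery $\rr^d\supset H\supset L\subset H'\subset\rr^d$ has loads $(a,b,d-b,d-a)$. By \cref{thm:gallery}, such cuts are guaranteed if and only if $a\ne b$, even though the number of conditions is $2d$ in all cases.

In \cref{sec:topology} we prove a Borsuk--Ulam theorem for galleries. We use it in \cref{sec:existence} for the existence part of \cref{thm:gallery}. In \cref{sec:counterexample} we prove the converse and deduce Theorems \ref{thm:main} and \ref{thm:schubert}. The proof of \cref{thm:depth} is in \cref{sec:depth}.

\section{Topological tools}\label{sec:topology}

We describe a gallery through the normal spaces of its flats. Fix signs $\eps=(\eps_1,\ldots,\eps_n)$, where $\eps_t=1$ marks a descending step and $\eps_t=-1$ an ascending step. A \emph{chain} of type $\eps$ consists of linear subspaces $W_0,\ldots,W_n$ of $\rr^d$ and unit vectors $u_1,\ldots,u_n$ such that
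\[
W_t=W_{t-1}\oplus\rr u_t\ \text{ if }\eps_t=1,\qquad W_{t-1}=W_t\oplus\rr u_t\ \text{ if }\eps_t=-1,
\]
where the sums are orthogonal. The matrices $\Pi_t$ of the orthogonal projections onto the $W_t$ satisfy
\begin{equation}\label{eq:projection}
\Pi_t=\Pi_{t-1}+\eps_t u_tu_t^{\top}.
\end{equation}

When all partial sums of $\eps$ lie in $[0,d]$, let $M_\eps$ be the space of chains with $W_0=0$. Such a chain is determined by $(u_1,\ldots,u_n)$. Each $u_t$ ranges over the unit sphere of $W_{t-1}^\perp$ or of $W_{t-1}$, so $M_\eps$ is an iterated sphere bundle and hence a closed manifold. The group $(\zz_2)^n$ acts freely on it by changing the signs of the $u_t$. It acts on $\rr^{a_1}\times\cdots\times\rr^{a_n}$ by changing the signs of the factors.

\begin{theorem}\label{thm:bu}
Let $a_1,\ldots,a_n$ be non-negative integers. Put $m_t=a_t+1$ if $\eps_t=1$, and $m_t=a_t$ if $\eps_t=-1$. Every continuous $(\zz_2)^n$-equivariant map
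\[
f:M_\eps\to\rr^{a_1}\times\cdots\times\rr^{a_n}
\]
has a zero if and only if the parking process with loads $m_t$, started with all spots free, succeeds.
\end{theorem}

If all steps descend, then $M_\eps$ is the Stiefel manifold of orthonormal $n$-frames. The case $a_t=d-t$ is then the theorem of Chan, Chen, Frick, and Hull \cite{CCFH20}, which is implicit in the work of Fadell and Husseini \cite{FH88}. That case is enough for our existence results on flags. The general case is needed for galleries.

We use the following standard principle, in the manner of \cite{Mus12,MS24}.

\begin{lemma}\label{lem:parity}
Let a finite group $\Gamma$ act freely and smoothly on a closed manifold $M$, and linearly on a real vector space $R$ with $\dim R=\dim M$. Suppose that the zeros of some smooth equivariant map $\Phi:M\to R$ form a single orbit, and that the differential of $\Phi$ is injective at these zeros. Then every continuous equivariant map $M\to R$ has a zero.
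\end{lemma}

Indeed, equivariant maps are sections of the vector bundle $(M\times R)/\Gamma\to M/\Gamma$. The section $\Phi$ has exactly one zero, which is transversal, so the top Stiefel--Whitney class of the bundle is nonzero.

The link between chains and parking comes from comparing two quantities. Let $G_r=\spn\{e_q:q\ge r\}$, and let $P_t$ be the set of occupied spots after step $t$. For $1\le r\le d+1$, define
\[
\tau_t(r)=\sum_{q\ge r}\Pi_t(q,q),\qquad \pi_t(r)=\#\{q\in P_t:q\ge r\}.
\]
The diagonal entries of $\Pi_t$ lie in $[0,1]$, and $\tau_t(1)=\dim W_t$. By \eqref{eq:projection},
\begin{equation}\label{eq:tau}
\tau_t(r)=\tau_{t-1}(r)+\eps_t\sum_{q\ge r}\langle u_t,e_q\rangle^2 .
\end{equation}

\begin{lemma}\label{lem:trace}
Let $m_1,\ldots,m_n\ge0$ be integers. Suppose there is a chain of type $\eps$ with $W_0^\perp\in\Omega_\sigma$, with $u_t\in G_{m_t}$ at every descending step, and with $u_t\in F_{d-m_t}$ at every ascending step. Then the parking process with loads $m_t$ and initial free spots $\sigma$ succeeds.
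\end{lemma}

\begin{proof}
We show by induction on $t$ that step $t$ can be carried out and that $\tau_t(r)\ge\pi_t(r)$ for all $r$. Note that $|P_t|=\dim W_t$ as long as the process runs.

Let $V=W_0^\perp$. The sum of the first $r-1$ diagonal entries of the projection onto $V$ is at least $\dim(V\cap F_{r-1})$, which is at least $\#\{q\in\sigma:q<r\}$. Since the full trace is $|\sigma|$, the remaining entries add up to at most $\#\{q\in\sigma:q\ge r\}$. Subtracting from $d-r+1$ gives $\tau_0(r)\ge\pi_0(r)$.

Suppose step $t$ descends, and let $m=\max(m_t,1)$. We have $m\le d$ because $u_t\neq0$. By \eqref{eq:tau}, $\tau_t(r)=\tau_{t-1}(r)+1$ for $r\le m$. If all the spots $m,\ldots,d$ were occupied, we would get $\tau_t(m)\ge d-m+2$, which is impossible. So there is a smallest free spot $p\ge m$. For $r\le m$, both $\tau$ and $\pi$ increase by one. For $r>p$, $\pi$ is unchanged and $\tau$ does not decrease. For $m<r\le p$, the spots $m,\ldots,r-1$ are occupied, so
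\[
\tau_t(r)\ge\tau_t(m)-(r-m)\ge\pi_t(m)-(r-m)=\pi_t(r).
\]

Suppose step $t$ ascends, and let $b=d-m_t\ge1$. By \eqref{eq:tau}, $\tau_t(r)=\tau_{t-1}(r)$ for $r>b$. If none of the spots $1,\ldots,b$ were occupied, we would get $\tau_t(b+1)\ge|P_{t-1}|=\dim W_t+1$, which is impossible. So there is a largest occupied spot $p\le b$. For $r>b$, nothing changes. For $r\le p$, $\pi$ decreases by one and $\tau$ decreases by at most one. For $p<r\le b$, the spots $r,\ldots,b$ are free, so
\[
\tau_t(r)\ge\tau_t(b+1)\ge\pi_t(b+1)=\pi_t(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{thm:bu}]
Let $\Phi$ be the equivariant map whose $t$-th block lists the first $a_t$ coordinates of $u_t$ if $\eps_t=1$, and the last $a_t$ coordinates if $\eps_t=-1$, padded with zeros if $a_t>d$. If $\Phi$ has a zero, then the process succeeds by \cref{lem:trace}. This proves one implication. For the other, we reduce to a situation in which \cref{lem:parity} applies to $\Phi$.

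Suppose the process succeeds, and let $p_t$ be the spot used at step $t$. Append ascending steps that free the remaining occupied spots $p_t$ one at a time. Then, for the old and the new steps, reset
\[
a_t=p_t-1\ \text{ if }\eps_t=1,\qquad a_t=d-p_t\ \text{ if }\eps_t=-1.
\]
This does not decrease any of the original $a_t$. An equivariant map without zeros for the original data would give one for the new data, by forgetting the appended vectors and padding with zeros. Hence we may assume that the $a_t$ have these values and that $P_0=P_n=\emptyset$. Now $\Phi=0$ means that $u_t\in G_{p_t}$ at descending steps and $u_t\in F_{p_t}$ at ascending steps.

\emph{The dimensions agree.} Let $\varphi(P)=\sum_{p\in P}(d-p)-\binom{|P|}{2}$ and $s=|P_{t-1}|$. The sphere in which $u_t$ ranges has dimension $d-s-1$ if $\eps_t=1$, and $s-1$ if $\eps_t=-1$. In both cases this dimension minus $a_t$ equals $\varphi(P_t)-\varphi(P_{t-1})$. Summing over $t$ gives $\dim M_\eps=\sum_t a_t$.

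\emph{The zeros form one orbit.} The points $(\pm e_{p_1},\ldots,\pm e_{p_n})$ lie in $M_\eps$ and are zeros of $\Phi$. Conversely, take any zero. By \eqref{eq:tau}, at step $t$ the difference $\tau(r)-\pi(r)$ increases by
\[
\begin{cases}
\sum_{q\ge r}\langle u_t,e_q\rangle^2 & \text{if }\eps_t=1\text{ and }r>p_t,\\[2pt]
\sum_{q<r}\langle u_t,e_q\rangle^2 & \text{if }\eps_t=-1\text{ and }r\le p_t,\\[2pt]
0&\text{otherwise.}
\end{cases}
\]
The difference is zero at times $0$ and $n$, so all these increments vanish. Taking $r=p_t+1$ at descending steps and $r=p_t$ at ascending steps, we get $u_t=\pm e_{p_t}$.

\emph{The differential is injective.} By equivariance it is enough to consider the point $(e_{p_1},\ldots,e_{p_n})$. Let $(\dot u_1,\ldots,\dot u_n)$ be a tangent vector in the kernel, and let $\dot\Pi_t$ be the corresponding derivative of $\Pi_t$. At this point $\Pi_t$ is the diagonal matrix with ones in the positions $P_t$. Differentiating $\Pi_t^2=\Pi_t$ shows that
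\begin{equation}\label{eq:mixed}
\dot\Pi_t(q,q')=0\quad\text{unless exactly one of $q,q'$ lies in $P_t$.}
\end{equation}
Differentiating \eqref{eq:projection} gives
\begin{equation}\label{eq:derivative}
\dot\Pi_t-\dot\Pi_{t-1}=\eps_t\big(\dot u_te_{p_t}^\top+e_{p_t}\dot u_t^\top\big).
\end{equation}
Fix $q<q'$ and let $z_t=\dot\Pi_t(q,q')$. By \eqref{eq:derivative}, $z_t=z_{t-1}$ when $p_t\notin\{q,q'\}$. The same is true when step $t$ occupies $q'$ or frees $q$, since then the kernel equations say that $\langle\dot u_t,e_q\rangle=0$ or $\langle\dot u_t,e_{q'}\rangle=0$, respectively.

Suppose that at time $t$ the spot $q'$ is occupied and $q$ is free. The last step up to time $t$ that involved either spot must have occupied $q'$ or freed $q$. Just before it, both spots were in the same state, so $z_t=0$ by \eqref{eq:mixed}. Suppose instead that $q$ is occupied and $q'$ is free. Since $P_n=\emptyset$, there is a next step that involves either spot, and it must occupy $q'$ or free $q$. Just after it, both spots are in the same state, so again $z_t=0$. Together with \eqref{eq:mixed}, this shows that the symmetric matrix $\dot\Pi_t$ is zero for all $t$. As $\dot u_t\perp e_{p_t}$, equation \eqref{eq:derivative} gives $\dot u_t=0$.

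\cref{lem:parity} finishes the proof.
\end{proof}

\section{Central transversals along galleries}\label{sec:existence}

We may normalize all mass assignments to have total mass one. We use two standard facts about a weakly convergent sequence of probability measures $\mu_\ell\to\mu$ in $\rr^d$. The sequence is tight, and for any convergent sequence of affine functions $A_\ell\to A$,
\begin{equation}\label{eq:portmanteau}
\liminf\mu_\ell\{A_\ell>0\}\ge\mu\{A>0\},\qquad\limsup\mu_\ell\{A_\ell\ge0\}\le\mu\{A\ge0\}.
\end{equation}

Centerpoints cannot always be chosen continuously, so we choose approximate ones. Given a $j$-dimensional mass assignment $\mu$ and $1\le c\le j$, let $B$ be the manifold of pairs $b=(S,E)$, where $S$ is a $j$-flat and $E$ is a $c$-dimensional linear subspace parallel to $S$. Let $\rho_b$ be the orthogonal projection of $\mu^S$ onto $E$.

\begin{lemma}\label{lem:selection}
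There are continuous maps $g_\delta:B\to\rr^d$, for $\delta>0$, with $g_\delta(S,E)\in E$ and with the following property. If $b_\ell\to b$ and $\delta_\ell\to0$, then the sequence $g_{\delta_\ell}(b_\ell)$ is bounded, and each of its accumulation points is a centerpoint of $\rho_b$.
\end{lemma}

\begin{proof}
Call $z\in\rr^d$ \emph{$\delta$-central} for $(S,E)$ if, for every unit vector $w\in E$,
\[
\mu^S\{y:\langle y-z,w\rangle>-\delta\}>\frac1{c+1}-\delta .
\]
For each $w$, the left side is a non-increasing function of $\langle z,w\rangle$. Therefore, the $\delta$-central points form a convex set, which is preserved by the projection onto $E$.

By Rado's theorem, $\rho_b$ has a centerpoint $z_b$. We claim that $z_b$ is $\delta$-central for all pairs close to $b$. Otherwise the inequality fails for some pairs $(S_\ell,E_\ell)\to b=(S,E)$ and unit vectors $w_\ell\in E_\ell$, which we may assume converge to some $w\in E$. This contradicts the first part of \eqref{eq:portmanteau}, because $\mu^S\{y:\langle y-z_b,w\rangle>-\delta\}\ge1/(c+1)$. We now average the points $z_b$ with a partition of unity subordinate to these neighborhoods and project onto $E$. This gives a continuous map $g_\delta$ whose values are $\delta$-central.

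Let $b_\ell=(S_\ell,E_\ell)\to b=(S,E)$, $\delta_\ell\to0$, and $z_\ell=g_{\delta_\ell}(b_\ell)$. If $\|z_\ell\|\to\infty$ along a subsequence, the inequality for $w=z_\ell/\|z_\ell\|$ contradicts tightness. If $z_\ell\to z$ along a subsequence, then $z\in E$. Given a unit vector $w\in E$, choose unit vectors $w_\ell\in E_\ell$ that converge to it. The second part of \eqref{eq:portmanteau} gives $\mu^S\{y:\langle y-z,w\rangle\ge0\}\ge1/(c+1)$.
\end{proof}

Next we introduce coordinates on galleries. Let $W_t$ be the orthogonal complement of the direction of $T_t$, and let $x_t\in W_t$ be the point of $T_t$ closest to the origin. The spaces $W_t$ form a chain, with vectors $u_t$ determined up to sign. Let $h_t$ be the constant value of $\langle u_t,\cdot\rangle$ on the smaller of $T_{t-1},T_t$. Then
\begin{equation}\label{eq:offset}
T_t=x_t+W_t^\perp,\qquad x_t=x_{t-1}+\eps_th_tu_t .
\end{equation}
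At a descending step $h_t$ can be any number. At an ascending step $h_t=\langle u_t,x_{t-1}\rangle$.

For a demand $I$, the vectors $u_t$ with $t\in I$ are orthonormal and parallel to $S_I$. Let $E_I$ be their span. We have
\[
L_I=\{y\in S_I:\langle u_t,y\rangle=h_t\text{ for all }t\in I\}.
\]
Hence the depth of $L_I$ for $\mu^{S_I}$ equals the depth of the point $z_I=\sum_{t\in I}h_tu_t$ for the projection of $\mu^{S_I}$ onto $E_I$.

\begin{proof}[Proof of \cref{thm:gallery}, existence]
Assume (b). As in \cite{AS21,MS24}, we use one measure at each descending step to fix the position of the cut, and the others to build a test map. We allow half-space functions as in the statement.

Let $P_0$ be the complement of $\sigma$. Before the $n$ given steps, insert one descending step with load $p$ for each $p\in P_0$, and call its vector $v_p$. Let $M$ be the manifold of chains of this longer type that start at the zero space. We keep the numbering of the original steps, so that $W_0=\spn\{v_p:p\in P_0\}$. Started with all spots free, the parking process first fills $P_0$ and then runs as in (b). So it succeeds.

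For each descending step $t\ge1$ of positive load, choose a demand $I_{\nu(t)}$ that contains $t$ and carries a mass assignment. Fix $\delta>0$, and let $g_{\nu,\delta}$ be the map of \cref{lem:selection} for $\mu_\nu$ and $c=|I_\nu|$. To each point of $M$ we attach a gallery. Put $x_0=0$ and $T_0=W_0^\perp$, and define $T_1,\ldots,T_n$ in turn by \eqref{eq:offset}, with
\[
h_t=\begin{cases}
\big\langle u_t,\,g_{\nu(t),\delta}(S_{I_{\nu(t)}},E_{I_{\nu(t)}})\big\rangle&\text{if step $t$ descends and }m_t>0,\\
0&\text{if step $t$ descends and }m_t=0,\\
\langle u_t,x_{t-1}\rangle&\text{if step $t$ ascends.}
\end{cases}
\]
In the first case, $S_{I_{\nu(t)}}$ is one of $T_0,\ldots,T_{t-1}$, so it has already been defined, and $E_{I_{\nu(t)}}$ depends only on the point of $M$. The gallery varies continuously. Changing the sign of $u_t$ changes the sign of $h_t$ and leaves all the flats unchanged. Changing the sign of $v_p$ has no effect on the gallery.

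We now define the test map $f_\delta$. The block of $v_p$ is $(\langle v_p,e_1\rangle,\ldots,\langle v_p,e_{p-1}\rangle)$. The block of $u_t$ has one coordinate for each demand $I_\nu$ that contains $t$, except for $I_{\nu(t)}$ when it is defined. If $I_\nu$ carries a mass assignment, this coordinate is
\[
\big\langle u_t,\,g_{\nu,\delta}(S_{I_\nu},E_{I_\nu})\big\rangle-h_t .
\]
If it carries a half-space function $\psi$, the coordinate is $\psi(H^+)-\psi(H^-)$, where $H^\pm=\{y\in S_{I_\nu}:\pm(\langle u_t,y\rangle-h_t)\ge0\}$.

The map $f_\delta$ is continuous and equivariant. The block of $u_t$ has size $\max(m_t,1)-1$ at a descending step and $m_t$ at an ascending step. Loads $0$ and $1$ have the same effect at a descending step of the parking process. By \cref{thm:bu}, $f_\delta$ has a zero.

At a zero, all the functions are bisected, and
\begin{equation}\label{eq:zero}
z_{I_\nu}=g_{\nu,\delta}(S_{I_\nu},E_{I_\nu})
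\end{equation}
for every demand that carries a mass assignment. Moreover, $v_p\in G_p$ for all $p\in P_0$. Only the $\sigma_r-r$ vectors $v_p$ with $p<\sigma_r$ can fail to be orthogonal to $F_{\sigma_r}$. Thus $\dim(T_0\cap F_{\sigma_r})\ge r$ for all $r$, that is, $T_0\in\Omega_\sigma$.

Let $\delta\to0$ along a sequence for which these zeros converge in the compact space $M$. If $T_0,\ldots,T_{t-1}$ converge, then $h_t$ is bounded, by its definition and \cref{lem:selection}. So $T_t$ converges along a subsequence. By induction we obtain a limit gallery. It has $T_0\in\Omega_\sigma$ and bisects all the functions, since these conditions are closed. By \eqref{eq:zero} and \cref{lem:selection}, each $L_{I_\nu}$ that carries a mass assignment is a central transversal to it.
\end{proof}

\section{A counterexample on the moment curve}\label{sec:counterexample}

A hyperplane that bisects a ball passes through its center. This was used for \cite[Lemma~2.3]{AS21}, and Musin \cite[Sec.~4.1]{Mus26} uses the same fact for Gaussians to bound the number of measures bisected by each of several orthogonal hyperplanes. With overlapping demands, one ball has to serve several steps of different loads. To handle all steps at once we place the balls on the moment curve, a classical source of lower bounds \cite{Avi84,Ram96}. Descending demands go near the origin and ascending demands go near infinity.

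\begin{proof}[Proof of \cref{thm:gallery}, converse]
Let $\gamma(s)=(s,s^2,\ldots,s^d)$ and $0<\eta<1$. Put $s_\nu=\nu\eta$ if $I_\nu$ descends, and $s_\nu=\nu/\eta$ if it ascends. Let $\mu_\nu$ be given by the projections of the uniform measure on the ball $D_\nu$ of radius $\eta^{d+1}$ centered at $\gamma(s_\nu)$. Suppose that for a sequence $\eta\to0$ there are galleries with $T_0\in\Omega_\sigma$ and all depths positive. It is enough to show that the parking process succeeds.

Let $t\in I_\nu$. The two closed half-spaces of $S_{I_\nu}$ bounded by $\langle u_t,y\rangle=h_t$ contain $L_{I_\nu}$, so they have positive measure. Since $u_t$ is parallel to $S_{I_\nu}$, the hyperplane $\langle u_t,y\rangle=h_t$ of $\rr^d$ meets $D_\nu$. Therefore, the polynomial
\[
Q_t(s)=-h_t+\sum_{q=1}^d\langle u_t,e_q\rangle s^q
\]
satisfies $|Q_t(s_\nu)|\le\eta^{d+1}$ for each of the $m_t$ demands that contain $t$.

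We use the following observation. Let $1\le m\le d+1$, and let $Q$ be a polynomial of degree at most $d$, depending on $\eta$, whose coefficients of degree at least $m$ are bounded. If $Q(\alpha\eta)=O(\eta^m)$ for $m$ fixed distinct numbers $\alpha$, then the coefficients $\beta_0,\ldots,\beta_{m-1}$ of lower degree are $O(\eta)$. Indeed, $\sum_{q<m}\beta_q\eta^q\alpha^q=O(\eta^m)$ for these $\alpha$, and inverting the Vandermonde matrix gives $\beta_q\eta^q=O(\eta^m)$.

If step $t$ descends and $m_t\ge1$, apply the observation to $Q_t$ with $m=\min(m_t,d+1)$. We obtain
\[
h_t=O(\eta),\qquad\langle u_t,e_q\rangle=O(\eta)\quad\text{for }q<m_t .
\]

Suppose that step $t$ ascends. By hypothesis, all earlier descending steps have positive load, so their numbers $h_s$ are bounded. We have $x_0=0$, and ascending steps do not increase $\|x_s\|$. By \eqref{eq:offset}, $x_{t-1}$ is bounded, and hence so is $h_t$. The polynomial $s^dQ_t(1/s)$ thus has bounded coefficients, and it is $O(\eta^d)$ at $s=\eta/\nu$ whenever $t\in I_\nu$. If $m_t\ge1$, the observation with $m=\min(m_t,d)$ gives
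\[
\langle u_t,e_q\rangle=O(\eta)\quad\text{for }q>d-m_t .
\]

Pass to a subsequence along which $W_0$ and all the $u_t$ converge. The limit is a chain that satisfies the hypotheses of \cref{lem:trace}, so the parking process succeeds.
\end{proof}

The same proof rules out central transversals if the balls are replaced by isotropic Gaussians of standard deviation $\eta^{d+1}$. The projection of such a Gaussian onto a flat is proportional to the restriction of its density to that flat. Hence the criterion stays the same for mass assignments given by cross-sections of fixed densities.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:schubert}]
\cref{thm:main} is the case $k=d$ of \cref{thm:schubert}. For the latter, apply \cref{thm:gallery} to $T_t=S_{k-t}$ for $t=0,\ldots,k$. All steps descend, so the hypothesis on the loads is vacuous. It remains to check the familiar fact that $k$ cars with loads $m_1,\ldots,m_k$, arriving in any order, can park in the spots $\sigma_1,\ldots,\sigma_k$ if and only if $m_{(r)}\le\sigma_r$ for all $r$.

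If they all park, then at least $k-r+1$ of them take spots that are at least $m_{(r)}$, so $\sigma_r\ge m_{(r)}$. If some car cannot park, let $\sigma_r$ be the largest spot that is free at that moment. This car and the $k-r$ cars parked in $\sigma_{r+1},\ldots,\sigma_k$ all have loads greater than $\sigma_r$. Hence $m_{(r)}>\sigma_r$.
\end{proof}

The hypothesis on the loads in \cref{thm:gallery} is used only for the converse, and it cannot be dropped there. The gallery $\rr^d\supset H\subset\rr^d$ with loads $(0,d)$ describes the ham sandwich theorem, although its parking process fails.

The incidences in a gallery form a path. If they form a tree instead, three or more Schubert conditions can meet at one flat, and such real intersections may be empty even when the complex ones are not. Our method does not cover this case.

\begin{problem}
Determine which loads can always be satisfied by a family of flats whose incidences form a given tree.
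\end{problem}

\section{Optimality of the depths}\label{sec:depth}

As in the usual examples for central transversals (see \cite[Remark~3.2]{SS24}), we concentrate each measure near the vertices of a tiny simplex. We first place the simplices generically, so that only finitely many flags are relevant.

\begin{proof}[Proof of \cref{thm:depth}]
Let $c_\nu=j_\nu-i_\nu$, so that $\sum_\nu c_\nu=\sum_tm_t=\dim X$. For a partial flag $S\in X$, let $E_\nu(S)$ be the $c_\nu$-dimensional space of vectors parallel to $S_{j_\nu}$ and orthogonal to $S_{i_\nu}$. For $y=(y_1,\ldots,y_N)\in(\rr^d)^N$, let
\[
Z(y)=\{S\in X: y_\nu\in S_{i_\nu}+E_\nu(S)^\perp\text{ for every }\nu\}.
\]
The condition says that $S_{i_\nu}$ contains the projection of $y_\nu$ onto $S_{j_\nu}$. \cref{thm:main}, applied to the projections of point masses, shows that $Z(y)$ is never empty.

The set $Y=\{(S,y):S\in Z(y)\}$ is an affine bundle over $X$ with fibers of dimension $Nd-\sum_\nu c_\nu$. So it is a manifold of dimension $Nd$. By Sard's theorem, the projection $Y\to(\rr^d)^N$ has a regular value $y$, which we fix. Then $Z(y)$ is discrete.

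We claim that this projection is proper. Let $i=\min J$. Extend $S\in X$ to a complete flag, and let $u_t$ be a unit normal to $S_{t-1}$ in $S_t$. If some $t>i$ had load zero, then $u_t$ would be orthogonal to every $E_\nu(S)$. Translating a flag of $Z(y)$ along $u_t$ would move $S_i$ and stay in $Z(y)$, which contradicts discreteness. So every $t>i$ has positive load. For $S\in Z(y')$, the point of $S_i$ closest to the origin is $\sum_{t>i}h_tu_t$, where each $h_t$ equals $\langle u_t,y'_\nu\rangle$ for some $\nu$. This point is bounded in terms of $y'$, which proves the claim. In particular, $Z(y)$ is finite.

For each $\nu$, choose points $w_{\nu,0},\ldots,w_{\nu,c_\nu}\in\rr^d$ whose projections onto $E_\nu(S)$ are affinely independent for all $S\in Z(y)$. A generic choice works. For small $\delta>0$, let $\mu_\nu$ be given by the projections of the uniform probability measure on the $c_\nu+1$ balls of radius $\delta^2$ centered at the points $y_\nu+\delta w_{\nu,l}$.

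Suppose that these mass assignments do not have the stated property, for a sequence $\delta\to0$. Then there are partial flags $S^\delta\in X$ with all depths positive and, after passing to a subsequence, one index $\nu$ for which the depth always exceeds $1/(c_\nu+1)$. A point of positive depth lies in the convex hull of the support. Hence $S^\delta\in Z(y^\delta)$ for some $y^\delta$ at distance $O(\delta)$ from $y$. By properness, we may assume that $S^\delta$ converges to some $S\in Z(y)$.

Project the balls of $\mu_\nu$ onto $E_\nu(S^\delta)$, move the projection of $y_\nu$ to the origin, and rescale by $1/\delta$. We get $c_\nu+1$ balls of radius $\delta$, each of mass $1/(c_\nu+1)$, centered at the vertices of a simplex that converges to a non-degenerate one. Every point $z$ has some barycentric coordinate $\beta_l(z)\ge1/(c_\nu+1)$ with respect to this simplex. The half-space $\{\beta_l\ge\beta_l(z)\}$ contains $z$. For small $\delta$ it misses all the balls except the $l$-th, since $\beta_l=O(\delta)$ on them. So no point has depth greater than $1/(c_\nu+1)$, a contradiction.
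\end{proof}

\end{document}
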